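# Exact input–output theory of Rydberg slow light polaritons with dispersion and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the input–output relation of a one-dimensional Rydberg medium for any photon number, interaction strength and cloud shape, keeping the polariton mass, all higher orders of the dispersion, and absorption. For a cloud within one blockade radius, we obtain the $N$-photon wave function in closed form, the complete outgoing state for a coherent pulse, and the stationary field correlations at any intensity. For a homogeneous cloud of arbitrary length with hard-core blockade, we find the exact Kerr coefficient and reduce the $N$-photon problem to finitely many integrals over determinants of Bessel functions.

---

A nonlinearity acting between individual photons is the basic resource for deterministic photonic logic. Using it requires knowing which quantum state leaves the medium when a given state enters. For a conventional Kerr medium, one coefficient answers this question. In a Rydberg gas, interaction, dispersion and absorption act together, and the question becomes an open many-body problem. Here, we address it without treating any of the three as small.

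Rydberg polaritons under electromagnetically induced transparency (EIT) have produced single-photon filters [1], bound states of two and three photons [2,3], photonic vortices [4] and free-space superatoms [5]. Bienias and Büchler [6] obtained an input–output relation for any photon number and cloud shape by dropping the polariton mass and the losses. Treatments that keep the mass are low-energy theories [7,8], or are solved numerically for two or three photons in a finite cloud [4,9]. The many-photon solution of Ref. [10] requires ideal EIT and an opaque blockade, and Ref. [11] adds the finite EIT bandwidth heuristically. Bright beams are otherwise described by matrix product states [12] or by few-level models with fitted rates [5]. The internal dynamics of a blockaded cloud is known analytically for one undriven excitation [13].

In this letter, we remove both approximations of Ref. [6]. We first express the transmitted $N$-photon wave function as a convergent sum over world lines. We then evaluate it for short clouds of any shape, at every optical depth and detuning, and extend the solution to coherent light of any intensity. Finally, we treat homogeneous clouds of any length. For slow light, the validity criterion of Ref. [6] admits only short clouds. Our solution covers that regime and shows that the massless theory needs corrections of order one even there.

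Several of our tools have a long history. The single-particle path sum is that of two-state transport [14], and its Bessel kernel is familiar from light storage [15]. We use the standard reduction of photon scattering to atomic dynamics [16,17] and the renewal structure of resonance fluorescence [18]. The determinant is modeled on solutions of exclusion processes [19]. To our knowledge, the interacting solutions below have not been given before.

We consider one transverse mode in a cloud of length $L$ and density $n_a(x)$, with collective coupling $g(x)=g_0\sqrt{n_a(x)}$. The intermediate p-level has detuning $\delta$ and decay rate $\gamma>0$, and a laser with Rabi frequency $\Omega$ couples it to the Rydberg level. We treat the excitations as bosons and eliminate the p-level adiabatically, which requires $\Gamma=\gamma+i\delta$ to be the fastest atomic scale. The photon and Rydberg amplitudes of one excitation then obey ($\hbar=1$)

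$$
(\partial_t+c\partial_x)\psi_E=-\frac{g}{\Gamma}(g\psi_E-\Omega\psi_S),\qquad
\partial_t\psi_S=\frac{\Omega}{\Gamma}(g\psi_E-\Omega\psi_S). \tag{1}
$$

Rydberg excitations interact through the bare potential $V(x)$, for instance $C_6/x^6$. Throughout, "exact" refers to this model.

We measure positions by the accumulated delay $z(x)=\int^x dy\,g(y)^2/(c\Omega^2)$, which runs from $0$ to the total delay $\tau$, and define

$$
\lambda=\frac{\Omega^2}{\gamma+i\delta},\qquad q=e^{-\lambda\tau},\qquad \eta=\frac{2\gamma}{\Omega^2}.
$$

Here $q$ is the transmission amplitude of the cloud without EIT. The optical depth is $\kappa=2\Omega^2\tau/\gamma$, and the blockade radius is $\xi=|C_6/2\lambda|^{1/6}$.

A transmitted photon follows a staircase world line. It flies at speed $c$ and stops as a Rydberg excitation at points $z_1<\dots<z_k$, for durations $\theta_1,\dots,\theta_k$, with $k\ge0$. The line has delay $T=\sum_l\theta_l$ and weight

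$$
d\mu=q\prod_{l=1}^{k}\lambda^2e^{-\lambda\theta_l}\,dz_l\,d\theta_l . \tag{2}
$$

In terms of retarded times $t_i$, the transmitted wave function is

$$
\phi^{\rm out}(t_1,\dots,t_N)=\int\prod_{i=1}^N d\mu_i\;
\exp\Big[-i\sum_{i<j}\int' dt\,V\big(x_i(t)-x_j(t)\big)\Big]\,
\phi^{\rm in}(t_1-T_1,\dots,t_N-T_N), \tag{3}
$$

where the primed integral covers the times at which both photons are stopped. This and all later results are derived in the supplement. Equation (3) holds for every $V$, $n_a$ and $g/\Omega$. Because $V$ is the bare potential, it contains all effective many-body interactions between polaritons [8].

The delay of one line has the distribution $q\,\delta(T)+h(T)$, with Laplace transform $\mathcal T(p)$:

$$
h(T)=\lambda\sqrt{\tau/T}\;e^{-\lambda(\tau+T)}I_1\big(2\lambda\sqrt{\tau T}\big),\qquad
\mathcal T(p)=\exp\Big(-\frac{\lambda\tau p}{\lambda+p}\Big). \tag{4}
$$

Its mean is $\tau$, and its variance $2\tau/\lambda$ represents the mass term. The pair phases of Ref. [6] correspond to replacing each staircase by its mean line and $V$ by the effective two-body potential.

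On resonance, $\delta=0$, the weight $\mu$ is a probability measure. For a weak monochromatic beam, $\phi^{\rm out}/\phi^{\rm in}$ is then an average of pure phases. Hence $g^{(N)}\le1$ at all times, for every $N$, potential and cloud shape. Moreover, $\mathcal S$ random samples determine this ratio with a root-mean-square error of at most $\mathcal S^{-1/2}$, independent of $N$.

From here on we neglect the vacuum transit time $L/c$, which is below a picosecond for $L\lesssim100\,\mu$m. We first consider a cloud of any shape that holds at most one Rydberg excitation. For the van der Waals potential and a given pulse, this restriction changes the outgoing amplitudes by $O(L^6/\xi^6)$. The exponential in Eq. (3) then simply requires that the intervals $[t_i-T_i,t_i]$ of the photons that stop be disjoint.

We begin with the *two-photon* solution. For a monochromatic input, either no photon, one photon or both photons stop. Since $\int_0^\infty h=1-q$, the three contributions are $q^2$, $2q(1-q)$ and $(1-q)\int_0^{|t_1-t_2|}h$. Their sum is

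$$
\frac{\phi^{\rm out}(t_1,t_2)}{\phi^{\rm in}}=1-(1-q)\int_{|t_1-t_2|}^{\infty}dT\,h(T). \tag{5}
$$

For a coherent beam with amplitude $\alpha$ and flux $F=|\alpha|^2$, we define the Kerr coefficient $\sigma$ through the outgoing field, $\langle a\rangle=\alpha[1-i\sigma F+O(F^2)]$. Then

$$
i\sigma=\int dt\Big[1-\frac{\phi^{\rm out}(0,t)}{\phi^{\rm in}}\Big]=2\tau\,(1-e^{-\lambda\tau}). \tag{6}
$$

These results can be compared with Ref. [6] for $|\delta|\gg\gamma$, $g\gg\Omega$ and $L\ll\xi$. That theory gives the pure phase $\varphi(t)=\varphi_0(1-|t|/\tau)$ for $|t|<\tau$, with $i\varphi_0=2\lambda\tau$. It therefore predicts $g^{(2)}=1$ and $i\sigma=2\tau[\lambda\tau-\tfrac23(\lambda\tau)^2+\dots]$. The classical Kerr term agrees with Eq. (6), but the leading quantum correction is too large by a factor $4/3$. In addition, Eq. (5) gives $g^{(2)}(0)=5-4\cos(\varphi_0/2)$, however small $L/\xi$ is.

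The discrepancy comes from the edges of the cloud. The slope of the triangular phase shifts frequencies by $2|\lambda|$, whereas the dispersion in Eq. (4) is linear only for $|p|\ll|\lambda|$. An estimate of the mass term in a homogeneous medium misses this effect.

For *$N$ photons* with $\phi^{\rm in}=\prod_i\alpha(t_i)$ and $t_1<\dots<t_N$, we sum over the set $J$ of photons that stop:

$$
\phi^{\rm out}=\sum_{J\subset\{1,\dots,N\}}\;\prod_{i\notin J}q\,\alpha(t_i)\;\prod_{j\in J}\int_{t_{j^-}}^{t_j}dt\;h(t_j-t)\,\alpha(t). \tag{7}
$$

Here $j^-$ is the predecessor of $j$ in $J$, and the first lower limit is $-\infty$. General inputs follow by linearity. Each factor links only neighbors in $J$, so recursion on the last element of $J$ evaluates the sum in $O(N^2)$ steps.

At equal times, only $|J|\le1$ contributes. For a monochromatic input,

$$
\frac{\phi^{\rm out}(t,\dots,t)}{\phi^{\rm in}}=q^{N-1}\big[N-(N-1)q\big]. \tag{8}
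$$

This replaces the massless result $q^{N(N-1)}$. At large detuning, it gives $g^{(N)}(0)=1+4N(N-1)\sin^2(\varphi_0/4)$.

For a *coherent pulse* $\alpha(t)$ of any strength, we obtain the entire outgoing state, including the scattered light. Let $a^\dagger(t)$ create a transmitted photon and $a_z^\dagger(t)$ a photon scattered at $z$. With $t_0=-\infty$,

$$
|{\rm out}\rangle=\mathcal D\sum_{n\ge0}\int_{t_1<\dots<t_n}\!\!d^nt\;f(\infty|t_n)\prod_{j=1}^n b^\dagger(t_j|t_{j-1})\,|{\rm vac}\rangle, \tag{9}
$$

$$
b^\dagger(t|t')=\int_{t'}^{t}dt''\,\alpha(t'')f(t''|t')\Big[h(t-t'')\,a^\dagger(t)+\int_0^\tau dz\,h_z(t-t'')\,a^\dagger_z(t)\Big].
$$

The operator $\mathcal D$ displaces $a$ by $q\alpha$ and $a_z$ by $-\sqrt\eta\,\lambda e^{-\lambda z}\alpha$. The loss kernel is $h_z(t)=-\sqrt\eta\,\lambda\,\partial_t[e^{-\lambda(t+z)}I_0(2\lambda\sqrt{zt})]$. The remaining function $f$ solves one linear scalar equation with $f(t'|t')=1$,

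$$
\partial_tf(t|t')=-\alpha^*(t)\int_{t'}^t dt''\,\Sigma(t-t'')\,\alpha(t'')f(t''|t'),\qquad
\tilde\Sigma(p)=\frac{1-q^*\mathcal T(p)}{1+\eta p}, \tag{10}
$$

where the tilde denotes the Laplace transform. For constant flux, $\tilde f(p)=1/[p+F\tilde\Sigma(p)]$. All subradiant modes of the cloud are included, with no fitted rate.

Homodyne detection with a short probe mode measures the equal-time correlations $G_{n,m}=\langle a^{\dagger n}a^m\rangle$. In the stationary state, at any flux, they are

$$
G_{n,m}=\alpha^{*n}\alpha^m\Big[(1-P_0)\,q^{*n}q^m+P_0\,\overline{\mathcal T_n^*\mathcal T_m}\Big], \tag{11}
$$

$$
\mathcal T_m=q^m+mq^{m-1}(\mathcal T-q),\qquad
\frac1{P_0}=1+F\;\overline{\Big(\frac{1-|\mathcal T|^2}{\eta\,\omega^2}\Big)} .
$$

Here $\mathcal T=\mathcal T(-i\omega)$, the bar is the normalized average over real $\omega$ with weight $|\tilde f(-i\omega)|^2$, and $P_0$ is the probability that the cloud is empty. The nonlinear response is thus fixed by the linear EIT spectrum, averaged over a power-broadened line.

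Three limits are instructive. For $F\to0$, the line collapses to $\omega=0$ and we recover Eq. (8). For $F\to\infty$, the field saturates, with $|\langle a\rangle/\alpha-q|\le|\lambda|\sqrt{\tau/4F}$, whereas the massless theory predicts an exponential collapse. For $\delta=0$, $\kappa\gg1$ and $F\ll\lambda$, the line is a Lorentzian of half width $F$, and $\overline{|\mathcal T|^2}\simeq e^{X^2}{\rm erfc}\,X$ with $X=\sqrt\kappa\,F/\lambda$. Then $G_{1,1}$ becomes the transmission curve estimated in Ref. [11] for a medium one blockade radius long.

We now turn to *clouds of arbitrary length*. We take a homogeneous density and the hard-core potential, $V=\infty$ for $|x|<\xi$ and $V=0$ otherwise. The blockade time $\tau_b=\tau\xi/L$ is then independent of $L$. The Kerr coefficient, as a function of $\tau\propto L$, has the Laplace transform

$$
\frac i2\int_0^\infty d\tau\,e^{-k\tau}\sigma
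=\frac{1-\varrho\,e^{-k\tau_b}}{k^2}-\frac{\mathcal N^2}{1-\varrho\,e^{-(k+2\lambda)\tau_b}}, \tag{12}
$$

$$
\Lambda=k+\lambda,\qquad
\varrho=\frac{\Lambda-\sqrt{k^2+2\lambda k}}{\lambda},\qquad
\mathcal N=\frac{1-e^{-\Lambda\tau_b}}{\Lambda}+\frac{1-\varrho}{k}\,e^{-\Lambda\tau_b},
$$

where the branch has $|\varrho|\le1$. For $L<\xi$, the terms containing $e^{-k\tau_b}$ do not contribute, and we recover Eq. (6) by an independent route. To first order in $\tau_b$ we find $i\sigma=4\lambda\tau_b\tau$, the linear law of Ref. [6] for this potential. For long clouds, however,

$$
i\sigma=\sqrt{\frac{32\,\tau}{\pi\lambda}}+2\Big[\tau_b-\frac{\coth\lambda\tau_b}{\lambda}\Big]+O(\tau^{-1/2}). \tag{13}
$$

The Kerr coefficient grows only as $\sqrt L$, with a prefactor independent of the blockade radius. This is the exact counterpart of the broadening of correlations found in the diffusion approximation [1]. The bracket is the one-dimensional scattering length expressed as a delay, with resonances like those of Ref. [7].

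More photons can be treated as well. Between absorptions and emissions, $n$ stored excitations evolve with a propagator $U_n(t)$. We order their positions and set $y_i=z_i-(i-1)\tau_b$. The world lines on which no excitation overtakes another sum to a determinant,

$$
D_n(t;\mathbf y|\mathbf y')=\det\big[W_{j-i}(t,y_i-y_j')\big]_{i,j=1}^n,\qquad
\int dy\,e^{-ky}W_m=\Big(\frac{\lambda}{\lambda+k}\Big)^m e^{-\lambda tk/(\lambda+k)} . \tag{14}
$$

The kernel $W_m$ vanishes for $y<0$ and has contact terms at $y=0$ if $m\le0$. For $y>0$ it equals $\lambda(y/t)^{(m-1)/2}e^{-\lambda(t+y)}I_{m-1}(2\lambda\sqrt{ty})$.

The expansion of $U_n$ around $D_n$ terminates, because fewer than $n[L-(n-1)\xi]/2\xi$ overtakings fit into the cloud. Every $N$-photon amplitude is therefore a finite sum of finite-dimensional integrals over these determinants, at any length and detuning. For $L\le2\xi$ one has $U_n=D_n$, and in general

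$$
\|U_n(t)-D_n(t)\|\le\exp\Big(\frac{n\,t\,\Omega^2}{\gamma}\,e^{-2\tau_b{\rm Re}\lambda}\Big)-1 . \tag{15}
$$

A single determinant thus suffices when one blockade radius is opaque.

In conclusion, we extended the many-photon input–output relation of Rydberg polaritons to full dispersion, loss and arbitrary interaction strength. For blockaded clouds the solution covers every intensity, and it predicts strong bunching where the massless theory predicts none. For longer clouds, our explicit results assume a homogeneous density and a hard core, and we have no closed form for the stationary state of a bright beam. Decay and dephasing of the Rydberg level lie outside the model.

## Supplemental material

### Sum over world lines

We expand the $N$-body evolution generated by Eq. (1) and $V$ in the terms $g\Omega/\Gamma$, which convert $E$ into $S$ and back. These terms are bounded, so the Dyson series converges. The remaining evolution is solved along characteristics. A particle in $E$ moves at speed $c$ with complex damping rate $g^2/\Gamma$, a particle in $S$ rests with damping rate $\lambda$, and each resting pair accumulates phase at rate $V$.

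Summing over the relative order of conversions of different particles makes their time integrations independent. A transmitted photon crosses each point once, which gives $\exp[-\int g^2dx/(\Gamma c)]=q$. Each stop gives

$$
(g\Omega/\Gamma)^2e^{-\lambda\theta}\,(dx/c)\,d\theta=\lambda^2e^{-\lambda\theta}dz\,d\theta .
$$

This proves Eqs. (2) and (3). For a hard core, forbidden configurations are removed from the Hilbert space, and the phase factor becomes the indicator of the allowed lines.

Since $\int|d\mu|=\exp[\tau(\Omega^2/\gamma-{\rm Re}\lambda)]\le e^{\kappa/2}$, Eq. (3) converges absolutely for bounded inputs, and the initial time can be sent to $-\infty$. Integrating Eq. (2) at fixed $T$ gives

$$
h(T)=qe^{-\lambda T}\sum_{k\ge1}\frac{\lambda^{2k}\tau^kT^{k-1}}{k!\,(k-1)!},
$$

which is Eq. (4).

### Outgoing state for an incoming coherent pulse

We set $E=\sqrt c\,\psi_E$ and $s=\sqrt{dx/dz}\,\psi_S$. Without the transit time, Eq. (1) reads $\partial_zE=\lambda(s-E)=-\partial_ts$. Define

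$$
(Rs)(z)=\lambda\int_0^zdz'\,e^{-\lambda(z-z')}s(z'),\quad M=\lambda(1-R),\quad u=\lambda e^{-\lambda z},\quad w=\lambda e^{-\lambda(\tau-z)} .
$$

With $E(0)=\alpha$, one has $\partial_ts=-Ms+u\alpha$ and $E(\tau)=q\alpha+w\cdot s$, where $w\cdot s=\int ws\,dz$. Integrating $\partial_t|s|^2+\partial_z|E|^2=-2{\rm Re}\lambda\,|s-E|^2$ over the cloud gives, for all $s$ and $\alpha$,

$$
|q\alpha+w\cdot s|^2+\eta\|Ms-u\alpha\|^2=|\alpha|^2-2{\rm Re}(\alpha^*u^\dagger s)+s^\dagger(M+M^\dagger)s. \tag{S1}
$$

In particular, $M+M^\dagger\ge\eta M^\dagger M$. This is bounded below by a positive constant, because $M^{-1}=1/\lambda+\int_0^z$ is bounded. The undriven cloud therefore empties exponentially.

In second quantization, the output channels $\nu$ have the emission operators $L_{\rm tr}=q\alpha+w\cdot\hat s$ and $L_z=\sqrt\eta\,(M\hat s-u\alpha)(z)$. Input–output theory [16,17] gives the emitted state as the time-ordered exponential

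$$
|{\rm out}\rangle=\langle0|\,{\rm T}\exp\int dt\Big[\mathcal K+\sum_\nu L_\nu a_\nu^\dagger(t)\Big]|0\rangle\,|{\rm vac}\rangle,\qquad
\mathcal K=-\hat s^\dagger M\hat s-iH_V+\alpha\hat s^\dagger u-\tfrac12|\alpha|^2. \tag{S2}
$$

Here $|0\rangle$ is the empty cloud and $H_V$ is the interaction energy. Equation (S1) is the normalization condition $\mathcal K+\mathcal K^\dagger+\sum_\nu L_\nu^\dagger L_\nu=0$.

Write $L_\nu=\beta_\nu+l_\nu$, where $\beta_\nu$ is the c-number part. Equation (S1) gives $\sum|\beta_\nu|^2=|\alpha|^2$ and $\sum\beta_\nu^*l_\nu=-\alpha^*u^\dagger\hat s$. Applying $\mathcal D^\dagger=e^{-\int|\beta|^2/2}e^{-\int\beta a^\dagger}e^{\int\beta^*a}$ to Eq. (S2) therefore replaces $L_\nu$ by $l_\nu$, and $\mathcal K$ by

$$
K=-\hat s^\dagger M\hat s-iH_V+\alpha\hat s^\dagger u-\alpha^*u^\dagger\hat s .
$$

A state $\Psi=(f,\psi)$ of the blockaded cloud consists of a ground-state amplitude $f$ and one spin wave $\psi(z)$. Under $K$,

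$$
\partial_tf=-\alpha^*u^\dagger\psi,\qquad\partial_t\psi=-M\psi+\alpha uf. \tag{S3}
$$

Each $l_\nu$ returns the cloud to $|0\rangle$, with amplitude $w\cdot\psi$ or $\sqrt\eta\,(M\psi)(z)$. The time-ordered product thus factorizes at every emission.

Starting from $|0\rangle$ at time $t'$, we have $\psi(t)=\int_{t'}^tdt''e^{-M(t-t'')}u\,\alpha(t'')f(t''|t')$. This yields Eqs. (9) and (10) with

$$
h=w\cdot e^{-Mt}u,\qquad h_z=\sqrt\eta\,(Me^{-Mt}u)(z),\qquad \Sigma=u^\dagger e^{-Mt}u .
$$

The explicit kernels follow from the solution of the linear problem,

$$
(p+M)^{-1}u=\frac{\lambda}{\lambda+p}\,e^{-\lambda pz/(\lambda+p)},\qquad e^{-Mt}u=\lambda e^{-\lambda(t+z)}I_0(2\lambda\sqrt{zt}). \tag{S4}
$$

Integration over $z$ gives $\tilde h=\mathcal T-q$ and $\tilde\Sigma=|\lambda|^2(1-q^*\mathcal T)/[\lambda^*(\lambda+p)+\lambda p]$. The latter agrees with Eq. (10) because $\eta=2{\rm Re}\lambda/|\lambda|^2$.

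### Stationary correlations

For constant $\alpha\ne0$, the blockaded cloud obeys $\partial_t\rho=K\rho+\rho K^\dagger+\sum_\nu l_\nu\rho\,l_\nu^\dagger$. The last term is proportional to $|0\rangle\langle0|$.

The operator $K+\lambda$ is compact, so the spectrum of $K$ consists of $-\lambda$ and eigenvalues that accumulate only there. An eigenvalue $p$ satisfies $2{\rm Re}\,p\,\|\Psi\|^2=-\psi^\dagger(M+M^\dagger)\psi$. This is negative, since $\psi=0$ would force $f=0$ by Eq. (S3). Hence $e^{Kt}$ decays exponentially, and the unique stationary state is

$$
\rho\propto\int_0^\infty dt\,|\Psi(t)\rangle\langle\Psi(t)|,\qquad\Psi(t)=e^{Kt}|0\rangle .
$$

By Parseval's theorem, this time integral equals a frequency integral with the vector $\tilde f(p)\,\big(1,\ \alpha(p+M)^{-1}u\big)$ at $p=-i\omega$. Equation (S4) gives $\|(p+M)^{-1}u\|^2=(1-|\mathcal T|^2)/(\eta\omega^2)$, which determines $P_0$.

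Since $l_{\rm tr}^2=0$, we have $L_{\rm tr}^m=(q\alpha)^m+m(q\alpha)^{m-1}l_{\rm tr}$. Acting on the above vector, it multiplies the ground component by $\alpha^m\mathcal T_m$ and the spin wave by $\alpha^mq^m$. Then $G_{n,m}={\rm Tr}[\rho\,L_{\rm tr}^{\dagger n}L_{\rm tr}^m]$ is Eq. (11). The saturation bound follows from $|\langle l_{\rm tr}\rangle|\le\|w\|/2\le|\lambda|\sqrt\tau/2$.

### Regime in which the blockade is complete

Let $P$ project onto states with at most one excitation, and let $Q=1-P$. On the range of $Q$, the van der Waals energy satisfies $|H_V|\ge V_{\min}=2|\lambda|(\xi/L)^6$.

Amplitudes in Eq. (S2) with $N$ emitted photons involve at most $N$ excitations. On this subspace, $\mathcal K=\mathcal K_0-iH_V$ generates contractions, and $\mathcal K_0$ and the emission operators are bounded. Let $\chi=P\chi$ solve the blockaded equation $\partial_t\chi=P\mathcal K_0\chi$, and set $\chi_1=-iH_V^{-1}Q\mathcal K_0\chi$. Then

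$$
(\partial_t-\mathcal K)(\chi+\chi_1)=(\partial_t-\mathcal K_0)\chi_1 .
$$

For a smooth pulse of finite duration, $\chi_1$ and the right-hand side are $O(1/V_{\min})$ and vanish outside the pulse. Duhamel's formula, applied between successive emissions, bounds the error of each amplitude by $O(L^6/\xi^6)$. The constant depends on $N$, $\lambda$, $\tau$ and the pulse.

### Kerr coefficient for a cloud of any length

Let $\phi_{1,\nu}$ and $\phi_{2,\nu}$ be the outgoing one- and two-photon amplitudes, with the photon at $t'$ in channel $\nu$. To third order in $\alpha$,

$$
\langle a(t)\rangle=\phi_{1,\rm tr}(t)+\sum_\nu\int dt'\,\phi_{1,\nu}^*(t')\big[\phi_{2,\nu}(t,t')-\phi_{1,\rm tr}(t)\phi_{1,\nu}(t')\big].
$$

For a monochromatic beam, EIT gives $\phi_{1,\rm tr}=\alpha$ and $\phi_{1,z}=0$. This proves the first equality in Eq. (6) for any cloud. The second uses $\int T h(T)\,dT=\tau$.

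Now set $\alpha=1$, so that the stationary one-excitation amplitude is $s=1$. Let $e(z,z')$ be the amplitude for a photon at $z$ and a Rydberg excitation at $z'$, and $s_2(z,z')$ the amplitude for two Rydberg excitations. The stationary equations, which also appear in Ref. [9], are

$$
\partial_ze=-\lambda(e-s_2),\qquad e(0,z')=1,\qquad s_2=\tfrac12\big[e(z,z')+e(z',z)\big]\,\Theta(|z-z'|-\tau_b).
$$

They do not depend on $\tau$, and by Gronwall's inequality $e$ grows at most exponentially.

Detecting one photon leaves the spin wave $e(\tau,\cdot)$, so $\phi^{\rm out}(0,t)=1+w\cdot e^{-M|t|}[e(\tau,\cdot)-1]$. Since $w\cdot M^{-1}v=\int_0^\tau v\,dz$ for every $v$,

$$
\frac{i\sigma}{2}=\int_0^\tau dz'\,[1-e(\tau,z')]. \tag{S5}
$$

For $r\ge0$, let $A(r)$, $B(r)$ and $S(r)$ be the Laplace transforms in $y$ of $e(y+r,y)$, $e(y,y+r)$ and $s_2(y,y+r)$. They obey

$$
A'=-\lambda(A-S),\qquad B'=\Lambda B-\lambda S-1,\qquad A(0)=B(0)\equiv A_0 .
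$$

For $r<\tau_b$ we have $S=0$, so $A=A_0e^{-\lambda r}$ and $B=1/\Lambda+(A_0-1/\Lambda)e^{\Lambda r}$.

For $r>\tau_b$ we have $S=(A+B)/2$, and

$$
(A-1/k,\;B-1/k)\propto(1,\varrho)\,e^{-\zeta r},\qquad \zeta=\frac{\lambda(1-\varrho)}2,\qquad k+\zeta=\frac{k}{1-\varrho}.
$$

The second solution grows as $e^{(k+\zeta)r}$, which the growth bound on $e$ excludes for large ${\rm Re}\,k$.

Continuity at $r=\tau_b$ requires $B-\varrho A=(1-\varrho)/k$, which gives $A_0=\mathcal N/[1-\varrho e^{-(k+2\lambda)\tau_b}]$. The Laplace transform of Eq. (S5) is

$$
\int_0^\infty dr\,e^{-kr}\Big[\frac1k-A(r)\Big]=\frac{1-\varrho e^{-k\tau_b}}{k^2}-A_0\,\mathcal N,
$$

which proves Eq. (12).

For ${\rm Re}\,k>-2{\rm Re}\lambda$, the denominator of $A_0$ cannot vanish, because $|\varrho|\le1$. The only singularity in this half plane is the straight cut from $0$ to $-2\lambda$, and the transform decays as $|k|^{-2}$ on vertical lines. Shifting the inversion contour to the left shows that $k=0$ determines the behavior at large $\tau$. Using $1-\varrho=\sqrt{2k/\lambda}-k/\lambda+O(k^{3/2})$, the transform near this point is

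$$
\sqrt{2/\lambda}\;k^{-3/2}+\big[\tau_b-\lambda^{-1}\coth\lambda\tau_b\big]k^{-1}+O(k^{-1/2}).
$$

Watson's lemma gives Eq. (13).

### Many-polariton propagator

The generator of $U_n$ is $-n\lambda+\lambda\sum_iR_i$, restricted to allowed configurations. We write it as $\mathcal G+\mathcal X$, where $\mathcal X$ contains the hops that pass another excitation. In the sector $y_1<\dots<y_n$, with $y_0=0$,

$$
\begin{aligned}
\mathcal G\psi&=-n\lambda\psi+\lambda^2\sum_i\int_{y_{i-1}}^{y_i}dy'\,e^{-\lambda(y_i-y')}\,\psi|_{y_i=y'}\\
&=-\sum_iM_i\psi-\lambda\sum_{i\ge2}e^{-\lambda(y_i-y_{i-1})}\,(R_i\psi)|_{y_i=y_{i-1}} .
\end{aligned}\tag{S6}
$$

The second line holds for any smooth extension of $\psi$ beyond the sector. All hops go forward, so the end of the cloud imposes no boundary condition.

Take smooth functions $v_1,\dots,v_n$ with disjoint compact supports in $y>0$, ordered from left to right. With $R^{-1}=1+\partial_y/\lambda$, set

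$$
\psi(t)=\det\big[(R^{\,j-i}e^{-Mt}v_j)(y_i)\big].
$$

This function satisfies $\partial_t\psi=-\sum_iM_i\psi$. In $R_i\psi$, rows $i$ and $i-1$ coincide at $y_i=y_{i-1}$. The last sum in Eq. (S6) therefore vanishes, and $\partial_t\psi=\mathcal G\psi$.

At $t=0$, a permutation $\pi$ contributes only if $y_i\ge\min{\rm supp}\,v_{\pi(i)}$ for all $i$, and $y_i\in{\rm supp}\,v_{\pi(i)}$ whenever $\pi(i)\le i$. If $\pi(n)<n$, then $y_n$ lies to the left of ${\rm supp}\,v_n$ while $y_{\pi^{-1}(n)}$ does not, which contradicts the ordering. Thus $\pi(n)=n$, and by induction $\pi$ is the identity. Hence $\psi(0)=\prod_iv_i(y_i)$. Such products span a dense set and $\mathcal G$ is bounded, so $e^{\mathcal Gt}=D_n(t)$.

Each application of $\mathcal X$ increases $\sum_iz_i$ by more than $2\tau_b$, and $D_n$ never decreases it. Over the allowed configurations, this sum varies by at most $n[\tau-(n-1)\tau_b]$. The Dyson series thus terminates:

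$$
U_n(t)=\sum_{0\le m<n[L-(n-1)\xi]/2\xi}\;\int_{0<t_1<\dots<t_m<t}d^mt\;D_n(t-t_m)\,\mathcal X\cdots\mathcal X\,D_n(t_1).
$$

The $N$-photon component of Eq. (S2) contains at most $N$ absorption vertices $\alpha\hat s^\dagger u$, and hence only finitely many factors $U_n$.

Finally, each hop in $\mathcal X$ has length $r>2\tau_b$ and a kernel of modulus $|\lambda|^2e^{-r{\rm Re}\lambda}$. Young's inequality gives $\|\mathcal X\|\le n(\Omega^2/\gamma)e^{-2\tau_b{\rm Re}\lambda}$. Expanding $D_n$ in $-\mathcal X$ around the contraction $U_n$ yields Eq. (15).

## References

[1] T. Peyronel et al., Nature **488**, 57 (2012).

[2] O. Firstenberg et al., Nature **502**, 71 (2013).

[3] Q.-Y. Liang et al., Science **359**, 783 (2018).

[4] L. Drori et al., Science **381**, 193 (2023).

[5] A. Paris-Mandoki et al., arXiv:1705.04128; N. Stiesdal et al., arXiv:1806.00062 and arXiv:2005.05089.

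[6] P. Bienias and H. P. Büchler, *Quantum theory of Kerr nonlinearity with Rydberg slow light polaritons*, arXiv:1604.05125.

[7] P. Bienias et al., Phys. Rev. A **90**, 053804 (2014).

[8] M. J. Gullans et al., Phys. Rev. Lett. **117**, 113601 (2016); K. Jachymski, P. Bienias and H. P. Büchler, Phys. Rev. Lett. **117**, 053601 (2016).

[9] B. C. Das, D. Kiselov, L. Drori, A. Nakav, A. Poddubny and O. Firstenberg, arXiv:2502.11553.

[10] A. V. Gorshkov, R. Nath and T. Pohl, Phys. Rev. Lett. **110**, 153601 (2013).

[11] E. Zeuthen, M. J. Gullans, M. F. Maghrebi and A. V. Gorshkov, Phys. Rev. Lett. **119**, 043602 (2017).

[12] P. Bienias et al., arXiv:1807.07586.

[13] J. Kumlin, S. Hofferberth and H. P. Büchler, Phys. Rev. Lett. **121**, 013601 (2018).

[14] J. C. Giddings and H. Eyring, J. Phys. Chem. **59**, 416 (1955); B. Gaveau, T. Jacobson, M. Kac and L. S. Schulman, Phys. Rev. Lett. **53**, 419 (1984).

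[15] A. V. Gorshkov, A. André, M. D. Lukin and A. S. Sørensen, Phys. Rev. A **76**, 033805 (2007).

[16] T. Caneva et al., New J. Phys. **17**, 113001 (2015); T. Shi, D. E. Chang and J. I. Cirac, arXiv:1507.08699.

[17] C. W. Gardiner and P. Zoller, *Quantum Noise* (Springer, 2004); T. J. Osborne, J. Eisert and F. Verstraete, Phys. Rev. Lett. **105**, 260401 (2010).

[18] B. R. Mollow, Phys. Rev. A **12**, 1919 (1975); H. J. Carmichael, S. Singh, R. Vyas and P. R. Rice, Phys. Rev. A **39**, 1200 (1989).

[19] G. M. Schütz, J. Stat. Phys. **88**, 427 (1997); T. Sasamoto and M. Wadati, J. Phys. A **31**, 6057 (1998).
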